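\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateExists}{Theorem~\ref{Thm:Exists}}
\newtheorem*{restateConnected}{Theorem~\ref{Thm:Connected}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\cover}[1]{\widetilde{#1}}
\newcommand{\bdy}{\partial}

\title[Connecting essential triangulations]
{Connecting essential triangulations:\\ via interchangeable snakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the boundary components of the universal cover of a compact, connected three-manifold carry an equivariant labelling $L$ with infinitely many values.
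An ideal triangulation is $L$--essential if each lifted edge has different labels at its two ends.
Kalelkar, Schleimer, and Segerman proved that such triangulations exist and are connected by 2-3, 3-2, 0-2, and 2-0 moves.
We give a shorter proof.

Their argument removes a material vertex using a snake, and then carries the snake through every move in a path of triangulations.
We show that, up to the four moves, the result of the removal does not depend on the snake.
So for each move we may choose a new snake that stays out of its way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Moves on triangulations}

Alexander~\cite{Alexander30} and Newman~\cite{Newman31} showed that the simplicial triangulations of a polyhedron are connected by stellar moves.
In dimension three, Matveev~\cite{Matveev07}, Piergallini~\cite{Piergallini88}, and Amendola~\cite{Amendola05} showed that 2-3 and 3-2 moves connect the one-vertex, or ideal, triangulations having at least two tetrahedra.

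Many applications need every triangulation along the path to be \emph{essential}~\cite{HRST15}.
Examples include the invariance of the 1-loop invariant of Dimofte and Garoufalidis~\cite{DG13} and recent work on spun triangulations~\cite{FPS26}.
Kalelkar, Schleimer, and Segerman~\cite{KSS24a} provide such paths, in the following generality.

\subsection*{$L$--essential triangulations}

Throughout, $M$ is a compact, connected three-manifold with non-empty boundary.
It may be non-orientable and it may have two-spheres in its boundary.
We write $\Delta_M$ for the set of boundary components of the universal cover $\cover{M}$.
A \emph{labelling} is an equivariant function $L \colon \Delta_M \to \calL$, where $\calL$ is any set on which $\pi_1(M)$ acts.
An ideal triangulation of $M$ is \emph{$L$--essential} if the two ends of each lifted edge receive different labels.
Essential triangulations are the case where $L$ is the identity.

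We reprove both main results of~\cite{KSS24a}, which are Theorems~3.1 and~6.1 there as well.

\begin{restateExists}
Suppose that the labelling $L$ takes infinitely many values.
Then $M$ admits an $L$--essential ideal triangulation.
\end{restateExists}

\begin{restateConnected}
Suppose that the labelling $L$ takes infinitely many values.
Then any two $L$--essential ideal triangulations of $M$ are joined by a sequence of 2-3, 3-2, 0-2, and 2-0 moves passing only through $L$--essential ideal triangulations.
\end{restateConnected}

Beyond basic piecewise-linear topology, the only result we assume is the Alexander--Newman theorem.

\subsection*{Earlier work}

The only earlier proof that we know of is the original one; the sequel~\cite{KSS24b} takes Theorem~\ref{Thm:Connected} as an input.
We keep the overall plan of~\cite{KSS24a}: first allow material vertices, then remove them one at a time.
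We also take from that paper the notion of a \emph{snake}, its construction by 0-2 moves (which goes back to~\cite{Segerman12}), the detours that make it embedded, and the idea of trading one snake for a disjoint one by sweeping a disk across a ball.
We prove what we need about each of these.
In the unlabelled setting the role of the snake is played by Matveev's \emph{arch}, and it is known that an arch can be repositioned by moves; see~\cite{Matveev07, Amendola05} and the sweeping argument in~\cite{RST19}.

The hard part of~\cite{KSS24a} is to carry a snake along a path of triangulations.
This takes four slide moves, five finger moves, a truncation procedure, and a separate analysis of each of six kinds of move~\cite[Sections~5 and~6]{KSS24a}.
We need none of this.
Our new ingredient is Proposition~\ref{Prop:Independent}, which says that \emph{all} snakes for a given material vertex give equivalent results.
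Its proof uses the familiar device of comparing two choices with a third that is disjoint from both.

There are two further savings.
We write the sweep as an explicit sequence of 2-3 and 3-2 moves.
Also, we apply stellar moves to $M$ itself and only then cone off the boundary.
This avoids the matching of vertex links, and the appeal to a theorem of Casali, in~\cite[Section~4]{KSS24a}.

\subsection*{Outline}

Section~\ref{Sec:Definitions} fixes notation.
In Section~\ref{Sec:Removing} we remove a material vertex by deleting a face, a \emph{door}, from the dual foam.
Snakes supply doors, and Theorem~\ref{Thm:Exists} follows.
Section~\ref{Sec:Stellar} gives paths of triangulations in which material vertices are allowed.
In Section~\ref{Sec:Exchanging} we show that the choice of snake does not matter.
In Section~\ref{Sec:Traversing} we deduce Theorem~\ref{Thm:Connected}.

\section{Definitions and conventions}
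\label{Sec:Definitions}

From now on we fix a labelling $L$ that takes infinitely many values.
We work in the piecewise-linear category.
Triangulations and foams are considered up to isotopy.

\subsection{Triangulations and their duals}

Let $\widehat{M}$ be the result of attaching a cone to each component of $\bdy M$.
We identify the complement of the cone points with the interior of $M$.
A \emph{triangulation} $\calT$ is a decomposition of $\widehat{M}$ into tetrahedra, with faces glued in pairs, having every cone point as a vertex.
It need not be simplicial.
The cone points are its \emph{ideal} vertices and all other vertices are \emph{material}.
We call $\calT$ \emph{ideal} if all of its vertices are.

The two-complex $\calF \subset M$ dual to $\calT$ is its \emph{foam}.
Near an interior point of an edge, $\calF$ consists of three \emph{pages}.
Near a vertex, it is the cone on the complete graph $K_4$.
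The closures of the components of $M - \calF$ are the \emph{regions} of $\calF$.
They are dual to the vertices of $\calT$; those dual to material vertices are called \emph{material}.
We use the same language for the preimage $\cover{\calF} \subset \cover{M}$.
The one-skeleton of $\cover{\calF}$ is connected, since it is the dual graph of the lifted triangulation.

\subsection{Labels}
\label{Sec:Labels}

The function $L$ labels the lifts of the ideal vertices.
We give every lift of a material vertex $v$ the label $v$, regarded as a new symbol outside of $\calL$.
Each region of $\cover{\calF}$ takes the label of its dual vertex.
We call $\calT$ and $\calF$ \emph{$L$--essential} if the two ends of each lifted edge of $\calT$ have different labels.
Equivalently, the two sides of each face of $\cover{\calF}$ have different labels.

Suppose that $\calF$ is $L$--essential and that $D$ is a material region, dual to $v$.
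No edge of $\calT$ joins $v$ to itself.
So the tetrahedra at $v$ form a cone $v * S$ on a triangulated two-sphere $S$.
This cone is embedded in $\widehat{M}$, apart from possible identifications along $S$.
The region $D$ is an embedded ball, and the cell structure on $\bdy D$ is dual to that on $S$.

We always fix a lift $\cover{D}$ of $D$.
This assigns labels to the vertices of $S$.
The ends of an edge of $S$ have different labels, so $S$ has no edge loops.
Thus every triangle of $S$, and every closed face of $D$, is embedded.

\subsection{Moves}
\label{Sec:Moves}

A \emph{transverse arc} is an arc embedded in $\calF$ that misses the vertices, has both endpoints on edges, and otherwise meets the edges only finitely many times, each time passing from one page to another.

Each of the following moves has a \emph{core} $\kappa \subset \calF$.
We take an arbitrarily small regular neighbourhood $N$ of $\kappa$ in $M$.
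This is a ball.
The move starts by replacing $\calF$ with $(\calF - N) \cup \bdy N$.
\begin{itemize}
\item
For the \emph{1-4 move}, $\kappa$ is a vertex.
The graph $\calF \cap \bdy N$ is $K_4$, and $N$ becomes a new material region.
\item
For the \emph{2-3 move}, $\kappa$ is a closed edge with distinct endpoints.
The graph $\calF \cap \bdy N$ consists of two triangles joined by three edges.
The triangles bound disks in $\bdy N$, which we call \emph{caps}.
We finish by deleting the interior of one cap.
\item
For the \emph{0-2 move}, $\kappa$ is a transverse arc whose interior lies in a face.
The graph $\calF \cap \bdy N$ consists of two bigons joined by two edges.
Again these bound caps, and we delete the interior of one of them.
\end{itemize}
The inverses are the 4-1, 3-2, and 2-0 moves.
These bring no new pair of regions into contact, so they preserve $L$--essentiality.
Apart from the region created by a 1-4 move, the regions before and after a move correspond, and we give them the same names.

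We write $\calF \sim \calF'$ if $\calF$ and $\calF'$ are joined by 2-3, 3-2, 0-2, and 2-0 moves through $L$--essential foams.

The recipe for the 0-2 move makes sense for any oriented transverse arc $\gamma$.
We take a thin regular neighbourhood $N$ of $\gamma$, called its \emph{tube}, form $(\calF - N) \cup \bdy N$, and delete the interior of the cap at the terminal point.
We denote the result by $\calF[\gamma]$.

\begin{lemma}
\label{Lem:Tube}
Suppose that $\gamma$ is an oriented transverse arc in a foam $\calF$.
Then $\calF[\gamma]$ is a foam.
If it is $L$--essential then $\calF \sim \calF[\gamma]$.
\end{lemma}

\begin{proof}
The edges of $\calF$ cut $\gamma$ into segments.
Do the 0-2 move along the last segment, deleting the terminal cap.
What remains of $\gamma$ is a transverse arc with one fewer segment, ending on the new bigon.
Repeating, we reach $\calF[\gamma]$ by 0-2 moves.
The last claim holds because 2-0 moves preserve $L$--essentiality.
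\end{proof}

\section{Removing a material region}
\label{Sec:Removing}

This section establishes existence.

\begin{theorem}
\label{Thm:Exists}
Suppose that the labelling $L$ takes infinitely many values.
Then $M$ admits an $L$--essential ideal triangulation.
\end{theorem}

Until the proof of the theorem, $\calF$ is an $L$--essential foam with a material region $D$.
We take $v$, $S$, and $\cover{D}$ as in Section~\ref{Sec:Labels}.

\subsection{Doors}

\begin{definition}
Suppose that $a$ is a closed face of $D$, dual to the vertex $w$ of $S$.
We call $a$ a \emph{door} if
\begin{itemize}
\item the link of $w$ in $S$ is an embedded circle and
\item no other vertex of $S$ has the same label as $w$.
\end{itemize}
We write $\calF / a$ for the result of deleting the interior of $a$ from $\calF$.
\end{definition}

\begin{lemma}
\label{Lem:Door}
Suppose that $a$ is a door.
Then $\calF / a$ is an $L$--essential foam, with one fewer material region than $\calF$.
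\end{lemma}

\begin{proof}
The triangles of $S$ that do not contain $w$ form a disk $Q$, bounded by the link of $w$.
So the cone $w * Q$ is a triangulated ball with boundary $S$.
Replace $v * S$ by $w * Q$.
This gives a triangulation without the vertex $v$.
Its new edges join $w$ to other vertices of $S$, so it is $L$--essential.

The replacement contracts the edge $vw$: it flattens the tetrahedra around that edge, and renames $v$ as $w$ in the other tetrahedra.
The dual operation deletes the face dual to $vw$, which is $a$.
\end{proof}

\subsection{Snakes}

A label in $L(\Delta_M)$ is \emph{fresh} if no region meeting $\cover{D}$ has that label.
Only finitely many regions meet $\cover{D}$, so all but finitely many labels in the infinite set $L(\Delta_M)$ are fresh.

\begin{definition}
\label{Def:Snake}
Suppose that $\ell$ is a fresh label.
A \emph{route} to $\ell$ is a path $\gamma$ in $\calF$ with the following properties.
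\begin{itemize}
\item Its initial point, the \emph{head}, lies in the interior of an edge of $D$.
\item It never returns to $D$.
\item Its lift $\cover{\gamma}$ starting on $\cover{D}$ ends on a region with label $\ell$.
\end{itemize}
The route is a \emph{snake}, with label $\ell$, if in addition $\gamma$ is a transverse arc and $\cover{\gamma}$ meets the regions with label $\ell$ only at its terminal point.
\end{definition}

\begin{lemma}
\label{Lem:SnakeDoor}
Suppose that $\gamma$ is a snake.
Then $\calF[\gamma]$ is $L$--essential, and the cap $a$ at the head of $\gamma$ is a door for $D$ in $\calF[\gamma]$.
\end{lemma}

\begin{proof}
Let $\ell$ be the label of $\gamma$.
The lifts of the tube are pairwise disjoint.
The one about $\cover{\gamma}$ is joined, through its deleted cap, to a region with label $\ell$.
The other faces on its boundary separate it from regions whose labels are not $\ell$.
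By equivariance, $\calF[\gamma]$ is $L$--essential.

Since $\gamma$ meets $D$ only at its head, the only change to $\bdy D$ is that the bigon $a$ is inserted into an edge.
Dually, one edge of $S$ is opened up into an embedded circle of length two, and this circle is coned to a new vertex.
The new vertex has the label $\ell$, which did not previously appear in $S$.
\end{proof}

With notation as in the lemma, we define
\[
\calF(\gamma) = \calF[\gamma] / a.
\]
By Lemma~\ref{Lem:Door} this is an $L$--essential foam with one fewer material region than $\calF$.
It agrees with $\calF$ outside of the tube of $\gamma$.

\begin{remark}
The foam $\calF(\gamma)$ is the \emph{inflation} of~\cite[Section~3]{KSS24a}.
The snake paths of that paper may run along $D$, while ours may not.
This restriction ensures that building a snake brings exactly one new label into contact with $\cover{D}$.
\end{remark}

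\subsection{Finding snakes}

\begin{lemma}
\label{Lem:Straighten}
Suppose that $K \subset \calF$ is closed and that some route to $\ell$ is disjoint from $K$.
Then there is a snake with the same head, with label $\ell$, that is disjoint from $K$.
\end{lemma}

\begin{proof}
All of our changes take place in the open subset $\calF - (D \cup K)$ of $\calF$.
Extend the route slightly so that its lift ends in the interior of a face of a region with label $\ell$.
Put it in general position.
It now misses the vertices and crosses the edges transversely.
It is embedded except for finitely many transverse double points, which lie in faces.

Suppose that there are double points.
Let $\beta$ be the part of the route after its final visit to a double point, $p$ say.
So $\beta$ is embedded and meets the rest of the route only at $p$.
Thicken $\beta$ to a narrow disk in $\calF$, using the same two pages as $\beta$ wherever it crosses an edge.
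Divert the earlier strand through $p$ along the boundary of this disk, around the terminal point of $\beta$.
This removes one double point, creates none, and does not change the endpoints of the lift.
So we may assume that the route is embedded.

Finally, stop at the first moment that the lift meets a region with label $\ell$.
This is not at the head, because $\ell$ is fresh.
It is on an edge, because the boundary of a region is a union of closed faces.
The result is the desired snake.
\end{proof}

The next lemma provides routes.
In this section we only need the case where $K$ is empty.

\begin{lemma}
\label{Lem:Route}
Suppose that $e$ and $e'$ are distinct edges of $D$ and that $\ell$ is a fresh label.
Suppose that $K$ is a union of at most two snakes, with heads on $e$, that have no common point on any edge of $\calF$.
Then every interior point $x$ of $e'$ is the head of a route to $\ell$ that is disjoint from $K$.
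\end{lemma}

\begin{proof}
Choose a path in the one-skeleton of $\cover{\calF}$ from the lift of $x$ in $\cover{D}$ to a vertex of a region $C$ with label $\ell$.
Let $\alpha$ be its image in $\calF$.
We may assume that $\alpha$ misses the interior of $e$, since we can go the other way around a face of $D$ containing $e$.

We first push $\alpha$ off of $D$.
Let $\Gamma$ be the one-skeleton of $\bdy D$.
A thin outer collar $\bdy D \times [0,1]$ of $\bdy D = \bdy D \times \{0\}$ meets $\calF$ in $\bdy D \cup (\Gamma \times [0,1])$.
It meets $K$ only over the interior of $e$.
Push every point of $\alpha$ in this collar vertically to $\Gamma \times \{1\}$, and put the segment $\{x\} \times [0,1]$ at the start.
The lift still ends on $C$: if its terminal vertex moves at all, then it moves along the edge common to the three regions there that are not lifts of $D$.
So we have a route to $\ell$.

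This route meets $K$ in finitely many points, all outside of the collar.
At each of these the route runs along an edge of $\calF$, while $K$ enters at most two of the three pages.
We go around the point through a third page.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Exists}]
Suppose that $\calK$ is a simplicial complex triangulating the compact manifold $M$.
Coning off each boundary component gives a triangulation $\widehat{\calK}$ of $\widehat{M}$.
It has no edge loops and no edges between ideal vertices, so it is $L$--essential.
Let $\calF$ be the dual foam.

If $\calF$ has a material region then Lemmas~\ref{Lem:Route} and~\ref{Lem:Straighten} give a snake $\gamma$ for it.
We replace $\calF$ by $\calF(\gamma)$ and repeat, until no material regions remain.
\end{proof}

\section{Stellar connectivity}
\label{Sec:Stellar}

Here we prove a weak form of Theorem~\ref{Thm:Connected}, in which material vertices are allowed.
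The statement appears in~\cite[Section~4]{KSS24a}.
For a related result on properly coloured triangulations of closed manifolds see~\cite{IKN17}.

\begin{proposition}
\label{Prop:Weak}
Any two $L$--essential triangulations are joined by 1-4, 4-1, 2-3, and 3-2 moves through $L$--essential triangulations.
\end{proposition}

Recall that the \emph{stellar subdivision} at a simplex $\sigma$ adds a vertex in the interior of $\sigma$ and divides each simplex containing $\sigma$ by coning from the new vertex.

\begin{theorem}[Alexander, Newman]
\label{Thm:AN}
Suppose that $\calK$ and $\calK'$ are simplicial complexes triangulating the compact manifold $M$.
Then, up to isotopy, they are joined by a finite sequence of stellar subdivisions and their inverses, through simplicial complexes.
Simplices in $\bdy M$ may be subdivided.
\end{theorem}

See~\cite[Theorem~4.5]{Lickorish99}.
That reference allows simplicial isomorphisms.
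To see that isotopies suffice, one may apply the linear form of the theorem~\cite{Wlodarczyk97} to compare each of $\calK$ and $\calK'$ with a common subdivision.

The sequence of moves in the next lemma is standard; see~\cite{Amendola05} or~\cite[Section~2.4]{RST19}.

\begin{lemma}
\label{Lem:Stellar}
Suppose that $\sigma$ is an edge, triangle, or tetrahedron of an $L$--essential triangulation.
Suppose that no tetrahedron contains $\sigma$ more than once.
Then the stellar subdivision at $\sigma$ is realised by 1-4, 2-3, and 3-2 moves through $L$--essential triangulations.
\end{lemma}

\begin{proof}
Do a 1-4 move in a tetrahedron containing $\sigma$, and call the new vertex $v$.
If $\sigma$ is a tetrahedron then we are done.
If $\sigma$ is a triangle then we finish with the 2-3 move across $\sigma$.

Suppose that $\sigma$ is an edge, originally of degree $m$.
We have $m \geq 2$, because a tetrahedron folded about an edge has two vertices with the same label.
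The degree of $\sigma$ is now $m + 1$.
Going around $\sigma$, do a 2-3 move on a tetrahedron containing both $\sigma$ and $v$, together with the next of the original tetrahedra.
After $m - 2$ such moves $\sigma$ has degree three, and we remove it by a 3-2 move.

In all cases each new edge joins the material vertex $v$ to an old vertex.
So each triangulation is $L$--essential.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Weak}]
Barycentric subdivision consists of stellar subdivisions at all tetrahedra, then at all of the original triangles, and then at all of the original edges.
Lemma~\ref{Lem:Stellar} applies at each step.
So we may replace the two given triangulations by their second barycentric subdivisions.
These are simplicial, and in each the stars of the ideal vertices form a regular neighbourhood of the cone points.
So, after an isotopy, they are $\widehat{\calK}$ and $\widehat{\calK'}$ for simplicial complexes $\calK$ and $\calK'$ triangulating $M$.

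Join $\calK$ to $\calK'$ using Theorem~\ref{Thm:AN}, and cone off the boundary of each complex in the sequence.
As in the proof of Theorem~\ref{Thm:Exists}, the resulting triangulations are $L$--essential.
Coning off commutes with stellar subdivision, even at a simplex in $\bdy M$.
So Lemma~\ref{Lem:Stellar} joins each of these triangulations to the next.
\end{proof}

\section{Exchanging snakes}
\label{Sec:Exchanging}

Again $\calF$ is an $L$--essential foam with a material region $D$.
The following is the key step of the paper.

\begin{proposition}
\label{Prop:Independent}
Suppose that $\gamma$ and $\gamma'$ are snakes for $D$.
Then $\calF(\gamma) \sim \calF(\gamma')$.
\end{proposition}

\subsection{Exchanging doors}

We begin with a classical fact about shellings.
We include a proof since $S$ need not be simplicial.

\begin{lemma}
\label{Lem:Shell}
Suppose that $P \subsetneq P'$ are disks, each a union of triangles of $S$.
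Then some triangle $t$ of $P'$ has $t \cap P$ equal to one edge of $t$ or to a union of two edges of $t$.
In particular, $P \cup t$ is again a disk.
\end{lemma}

\begin{proof}
Consider the triangles $t$ of $P'$ that are not in $P$ but share an edge with $P$.
There is at least one.
None shares all three edges with $P$, since $P' \neq S$.
So, if the lemma fails, each such $t$ meets $P$ in one edge and the opposite vertex.
Then $S - (P \cup t)$ consists of two open disks, each bounded by an edge of $t$ and an arc of $\bdy P$.
One of these contains the connected set $S - P'$.
The other, $U(t)$ say, lies in $P'$.
Take a triangle $t'$ in the closure of $U(t)$ having an edge on $\bdy P$.
Then $U(t')$ is strictly smaller than $U(t)$.
This cannot continue forever.
\end{proof}

\begin{lemma}
\label{Lem:TwoDoors}
Suppose that $a$ and $a'$ are disjoint doors for $D$.
Then $\calF / a \sim \calF / a'$.
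\end{lemma}

\begin{proof}
The dual vertices $w$ and $w'$ of $S$ are distinct and not adjacent.
So their stars in $S$ are disks with no triangle in common.
Let $P_0$ be the star of $w$.
By Lemma~\ref{Lem:Shell} there are disks $P_0 \subset P_1 \subset \cdots \subset P_m$, each with one more triangle than the last, where $P_m$ consists of all triangles not containing $w'$.
Let $Q_i$ be the closure of $S - P_i$.

Let $E$ be the subcomplex of $S$ consisting of the simplices that contain neither $w$ nor $w'$.
Inside the join $w * w' * E$, let $B_i$ be the union of the following tetrahedra:
\begin{itemize}
\item $w * t$, for each triangle $t$ of $P_i \cap E$,
\item $w' * t$, for each triangle $t$ of $Q_i \cap E$, and
\item $w * w' * e$, for each edge $e$ of the circle $P_i \cap Q_i$.
\end{itemize}
Note that $B_0 = w' * P_m$ and $B_m = w * Q_0$.
By the proof of Lemma~\ref{Lem:Door}, putting these balls in place of $v * S$ gives the duals of $\calF / a'$ and $\calF / a$ respectively.

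Let $xyz$ be the triangle added to $P_i$ to form $P_{i+1}$.
Suppose that it meets $P_i$ in the single edge $xy$.
Then $z$ is not in $P_i$, so $wz$ is not an edge of $B_i$.
We pass from $B_i$ to $B_{i+1}$ by the replacement
\[
\{\, w'xyz,\ ww'xy \,\} \quad \longmapsto \quad \{\, wxyz,\ ww'xz,\ ww'yz \,\}.
\]
This is the 2-3 move across the triangle $w'xy$.
Suppose instead that $xyz$ meets $P_i$ in two edges.
Then it meets $Q_{i+1}$ in a single edge.
By symmetry, we pass from $B_i$ to $B_{i+1}$ by a 3-2 move.

Thus every $B_i$ is a triangulated ball with boundary $S$, and may be put in place of $v * S$.
Each edge of $B_i$ either lies in $S$ or joins one of $w$ and $w'$ to another vertex of $S$.
Since $a$ and $a'$ are doors, all of the resulting triangulations are $L$--essential.
\end{proof}

\subsection{From doors to snakes}

\begin{proof}[Proof of Proposition~\ref{Prop:Independent}]
Suppose first that $\gamma$ and $\gamma'$ are disjoint and have different labels.
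Choose their tubes to be disjoint.
Then each arc remains a snake after the tube of the other is built.
By Lemma~\ref{Lem:SnakeDoor} the foam $\calG = \calF[\gamma][\gamma'] = \calF[\gamma'][\gamma]$ is $L$--essential, and the caps $a$ and $a'$ at the two heads are disjoint doors.
Lemmas~\ref{Lem:Tube}, \ref{Lem:Door}, and~\ref{Lem:TwoDoors} now give
\[
\calF(\gamma) \sim \calF(\gamma)[\gamma'] = \calG / a \sim \calG / a' = \calF(\gamma')[\gamma] \sim \calF(\gamma').
\]

Suppose next that $\gamma$ and $\gamma'$ are any two snakes with heads on the same edge.
After a small isotopy of $\gamma'$ in $\calF$, they have no common point on any edge.
Choose a fresh label different from both of theirs.
Lemmas~\ref{Lem:Route} and~\ref{Lem:Straighten} give a snake $\gamma''$ with this label that is disjoint from both.
By the first case, $\calF(\gamma) \sim \calF(\gamma'') \sim \calF(\gamma')$.

Suppose finally that the heads lie on different edges.
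The same two lemmas give a snake $\gamma''$ that is disjoint from $\gamma$, has a different label from $\gamma$, and has its head on the same edge as $\gamma'$.
Then $\calF(\gamma) \sim \calF(\gamma'')$ by the first case and $\calF(\gamma'') \sim \calF(\gamma')$ by the second.
\end{proof}

\section{Removing a material region from a path}
\label{Sec:Traversing}

We can now establish connectivity.

\begin{theorem}
\label{Thm:Connected}
Suppose that the labelling $L$ takes infinitely many values.
Then any two $L$--essential ideal triangulations of $M$ are joined by a sequence of 2-3, 3-2, 0-2, and 2-0 moves passing only through $L$--essential ideal triangulations.
\end{theorem}

We need one lemma for the move that creates a material region, and one for the moves that the region survives.

\subsection{Creating the region}

\begin{lemma}
\label{Lem:Birth}
Suppose that $\calF'$ is obtained from an $L$--essential foam $\calF$ by a 1-4 move, creating the region $D$.
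Suppose that $\gamma$ is a snake for $D$.
Then $\calF \sim \calF'(\gamma)$.
\end{lemma}

\begin{proof}
Of the four triangular faces of $D$, choose one, $b$ say, that misses the head of $\gamma$.
Deleting $b$ undoes the 1-4 move; that is, $\calF' / b$ is isotopic to $\calF$.
The four regions around $\cover{D}$ have distinct labels and the label of $\gamma$ is fresh.
So $b$ is still a door in $\calF'[\gamma]$.
It is disjoint from the door $a$ at the head of $\gamma$.
Lemmas~\ref{Lem:Tube}, \ref{Lem:Door}, and~\ref{Lem:TwoDoors} give
\[
\calF' / b \sim (\calF' / b)[\gamma] = \calF'[\gamma] / b \sim \calF'[\gamma] / a = \calF'(\gamma). \qedhere
\]
\end{proof}

\subsection{Avoiding a move}

\begin{lemma}
\label{Lem:Avoid}
Suppose that $\calF$ and $\calF'$ are $L$--essential and that $\calF'$ is obtained from $\calF$ by a 1-4, 2-3, or 0-2 move.
Suppose that $D$ is a material region of $\calF$.
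Then there is an arc $\gamma$, a snake for $D$ in both foams, so that $\calF'(\gamma)$ is obtained from $\calF(\gamma)$ by a move of the same kind.
\end{lemma}

\begin{proof}
Let $\kappa$ be the core of the move.
Choose a label $\ell$ that is fresh in both foams.
By Lemma~\ref{Lem:Route} there is a route to $\ell$ in $\calF$ whose head is not on $\kappa$.
Extending it slightly along the boundary of its final region, we may assume that its terminal point is not on $\kappa$ either.

We claim that the route can be made disjoint from $\kappa$.
If $\kappa$ lies in $D$ then this is already so.
If not, let $N$ be a small regular neighbourhood of $\kappa$ missing both ends of the route.
When $\kappa$ is a vertex, $N$ misses $D$.
When $\kappa$ is an arc, its interior misses $D$, so $D \cap \bdy N$ is a union of caps.
It cannot be both caps, as then $\calF'$ would have a face with $D$ on both sides.
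Each of the three graphs $\calF \cap \bdy N$ listed in Section~\ref{Sec:Moves} is connected, and the latter two remain so when one closed cap is removed.
Thus $(\calF \cap \bdy N) - D$ is connected.
Replace each passage of the route through $N$ by a path in this set.
Since $N$ is a ball, the endpoints of the lift do not change.
This proves the claim.

By Lemma~\ref{Lem:Straighten} there is a snake $\gamma$, with label $\ell$, that is disjoint from $\kappa$.
Perform the move in a neighbourhood of $\kappa$ that is disjoint from the tube of $\gamma$.
Then $\gamma$ is also a snake in $\calF'$.
The move and the passage from $\calF$ to $\calF(\gamma)$ take place in disjoint balls, so they commute.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Connected}]
Consider paths $\calF_0, \ldots, \calF_n$ of $L$--essential foams, between the duals of the two given triangulations, in which each step is a 1-4, 2-3, or 0-2 move or an inverse of one of these.
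Such paths exist by Proposition~\ref{Prop:Weak}.
Choose one with as few 1-4 moves as possible.

Suppose that the step from $\calF_{p-1}$ to $\calF_p$ is a 1-4 move, creating a region $D$.
Since $\calF_n$ has no material regions, $D$ is later destroyed by a 4-1 move, from $\calF_q$ to $\calF_{q+1}$ say.
For $p \leq i < q$, apply Lemma~\ref{Lem:Avoid} to the step from $\calF_i$ to $\calF_{i+1}$, or to its inverse, to get a snake $\gamma_i$ for $D$ in both of these foams.
Also choose any snake $\gamma_{p-1}$ for $D$ in $\calF_p$ and any snake $\gamma_q$ for $D$ in $\calF_q$.
Then
\begin{align*}
\calF_{p-1} &\sim \calF_p(\gamma_{p-1}) \sim \calF_p(\gamma_p) \\
&\to \calF_{p+1}(\gamma_p) \sim \calF_{p+1}(\gamma_{p+1}) \\
&\to \cdots \\
&\to \calF_q(\gamma_{q-1}) \sim \calF_q(\gamma_q) \sim \calF_{q+1}.
\end{align*}
Here each arrow is a single move, of the same kind as the corresponding step of the original path.
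The first and last equivalences come from Lemma~\ref{Lem:Birth}.
The others come from Proposition~\ref{Prop:Independent}.
Splicing this in gives a path of $L$--essential foams with one fewer 1-4 move, a contradiction.

So our path has no 1-4 moves.
Since $\calF_0$ has no material regions, no foam in the path has any.
Hence there are no 4-1 moves either, and all of the dual triangulations are ideal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexander30}
J.~W. Alexander.
The combinatorial theory of complexes.
\emph{Ann. of Math. (2)}, 31:292--320, 1930.

\bibitem{Amendola05}
G.~Amendola.
A calculus for ideal triangulations of three-manifolds with embedded arcs.
\emph{Math. Nachr.}, 278:975--994, 2005.
arXiv:math/0301219.

\bibitem{DG13}
T.~Dimofte and S.~Garoufalidis.
The quantum content of the gluing equations.
\emph{Geom. Topol.}, 17:1253--1315, 2013.

\bibitem{FPS26}
D.~Futer, J.~S. Purcell, and S.~Schleimer.
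Hyperbolic manifolds without positive spun triangulations.
arXiv:2607.08473, 2026.

\bibitem{HRST15}
C.~D. Hodgson, J.~H. Rubinstein, H.~Segerman, and S.~Tillmann.
Triangulations of 3-manifolds with essential edges.
\emph{Ann. Fac. Sci. Toulouse Math. (6)}, 24:1103--1145, 2015.

\bibitem{IKN17}
I.~Izmestiev, S.~Klee, and I.~Novik.
Simplicial moves on balanced complexes.
\emph{Adv. Math.}, 320:82--114, 2017.
arXiv:1512.04384.

\bibitem{KSS24a}
T.~Kalelkar, S.~Schleimer, and H.~Segerman.
Connecting essential triangulations I: via 2-3 and 0-2 moves.
arXiv:2405.03539, 2024.

\bibitem{KSS24b}
T.~Kalelkar, S.~Schleimer, and H.~Segerman.
Connecting essential triangulations II: via 2-3 moves only.
arXiv:2407.16509, 2024.

\bibitem{Lickorish99}
W.~B.~R. Lickorish.
Simplicial moves on complexes and manifolds.
\emph{Geom. Topol. Monogr.}, 2:299--320, 1999.

\bibitem{Matveev07}
S.~Matveev.
\emph{Algorithmic topology and classification of 3-manifolds}.
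Second edition, Springer, 2007.

\bibitem{Newman31}
M.~H.~A. Newman.
A theorem in combinatory topology.
\emph{J. London Math. Soc.}, 6:186--192, 1931.

\bibitem{Piergallini88}
R.~Piergallini.
Standard moves for standard polyhedra and spines.
\emph{Rend. Circ. Mat. Palermo (2) Suppl.}, 18:391--414, 1988.

\bibitem{RST19}
J.~H. Rubinstein, H.~Segerman, and S.~Tillmann.
Traversing three-manifold triangulations and spines.
\emph{Enseign. Math.}, 65:155--206, 2019.
arXiv:1812.02806.

\bibitem{Segerman12}
H.~Segerman.
A generalisation of the deformation variety.
\emph{Algebr. Geom. Topol.}, 12:2179--2244, 2012.

\bibitem{Wlodarczyk97}
J.~W{\l}odarczyk.
Decomposition of birational toric maps in blow-ups and blow-downs.
\emph{Trans. Amer. Math. Soc.}, 349:373--411, 1997.

\end{thebibliography}

\end{document}
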